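\documentclass[twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheoremstyle{dtheorem}{3mm}{1mm}{\itshape}{}{\bfseries}{.}{ }
  {\thmnumber{(#2) }\thmname{#1}\thmnote{ \mdseries(#3)}}
\newtheoremstyle{ddef}{3mm}{1mm}{\normalfont}{}{\bfseries}{.}{ }
  {\thmnumber{(#2) }\thmname{#1}\thmnote{ \mdseries(#3)}}
\theoremstyle{dtheorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{ddef}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\shE}{\mathcal E}\newcommand{\shG}{\mathcal G}
\newcommand{\shI}{\mathcal I}\newcommand{\shL}{\mathcal L}
\newcommand{\shM}{\mathcal M}\newcommand{\shN}{\mathcal N}
\newcommand{\shO}{\mathcal O}\newcommand{\shR}{\mathcal R}
\newcommand{\shS}{\mathcal S}\newcommand{\shV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}
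\newcommand{\fq}{\mathfrak q}\newcommand{\fe}{\mathfrak e}
\newcommand{\fB}{\mathfrak B}
\newcommand{\ol}{\overline}\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\title[The resolution property in codimension two]{The resolution property of schemes with affine diagonal in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A noetherian scheme of dimension at most two has the resolution property if and only if its diagonal is affine. In arbitrary dimension, a scheme with affine diagonal that is of finite type over a separated noetherian scheme has the resolution property outside a closed subset of codimension at least three. On separated surfaces, vector bundles of rank two with trivial determinant already generate all coherent sheaves.
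\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A noetherian scheme is said to have the \emph{resolution property} if each coherent sheaf on it is a quotient of a vector bundle. Totaro showed that this forces the diagonal to be affine, and he asked whether the converse holds \cite[Prop.~1.3 and Question~1]{Tot04}.

We answer this question for schemes of dimension two: \emph{a noetherian scheme of dimension $\le2$ has the resolution property if and only if its diagonal is affine} (Corollary~\ref{cor:surfaces}). The scheme need not be separated, reduced, excellent, or of finite type over anything. In higher dimension we prove that \emph{a scheme with affine diagonal, of finite type over a separated noetherian scheme, has the resolution property away from a closed subset of codimension $\ge3$} (Theorem~\ref{thm:main}). In the separated case we also find the optimal rank: \emph{on a separated noetherian scheme of dimension $\le 2$, every coherent sheaf is a quotient of a direct sum of vector bundles of rank $2$ with trivial determinant} (Theorem~\ref{thm:ranktwo}).

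\medskip

Throughout, $X$ denotes a noetherian scheme with affine diagonal.

\medskip

The resolution property holds whenever there is an ample family of line bundles \cite[Exp.~II]{SGA6}, for example on $\mathbb Q$-factorial schemes with affine diagonal \cite{BS03}. But there are proper normal surfaces with trivial Picard group \cite{Sch99}. Schr\"oer and Vezzosi \cite{SV04} proved the resolution property for normal separated surfaces, and Gross \cite{Gro12} proved it for all $2$-dimensional schemes that are proper over a noetherian ring. Mathur \cite{Mat21} treated normal separated tame Artin surfaces. Gross conjectured that separated schemes have the resolution property away from codimension three, and Mathur and Schr\"oer \cite{MS23} confirmed this for reduced excellent schemes. These theorems all assume separatedness. They do not assert a bound on the rank. In \cite{MS23} the open subset can be made to contain a prescribed point, which we do not claim.

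\medskip

As in \cite{SV04} and \cite{Gro12}, we glue local resolutions at finitely many points of codimension $2$, and the obstruction lies in a group $H^2$. Without separatedness, every curve through one of these points may also pass through others along the same branch, so the points cannot be treated one at a time. We pull them apart in a tower of torsors under the additive group. For non-separated curves this device is familiar from Danielewski surfaces \cite{Fie94}. In codimension two it first works only near certain divisors, and the main task is to spread the separation over a connected space of valuations.

The first section introduces polar parts. In Section~\ref{sec:ranktwo} a variant of Serre's construction gives the theorem on rank two. Section~\ref{sec:gluing} reduces the construction of resolutions to killing local classes in $H^2$. The tower of torsors is built in Section~\ref{sec:centers}. Section~\ref{sec:residue} deals with points whose residue fields are independent, as happens for a flop, and Section~\ref{sec:propagation} carries the separation along the dual graph of a resolution of singularities. The last section assembles the proof.

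\section{Polar parts}\label{sec:polar}

Here we explain how to prescribe a cohomology class at one point of codimension two without disturbing the others.

Let $X^{(i)}$ be the set of points $x$ with $\dim\shO_{X,x}=i$. An open subset is \emph{big} if it contains all points of codimension $\le2$. To \emph{shrink} $X$ means to replace it by a big open subset; this does nothing if $\dim X\le2$. A \emph{divisor} is the closure of a finite subset of $X^{(1)}$. The complement of a dense affine open subset is a divisor \cite[21.12.7]{EGAIV}.

Let $(R,\fm)$ be a noetherian local ring of dimension $2$ with punctured spectrum $W$. For an $R$-module $M$ and a finite set $D$ of primes of height one there is an exact sequence
\begin{equation}\label{eq:local}
H^0(W-D,M)\to\bigoplus_{\eta\in D}H^1_\eta(M)\xrightarrow{\ \partial\ }H^1(W,M)\to H^1(W-D,M).
\end{equation}
Here $H^1_\eta(M)=\coker(M_\eta\to M_\eta[1/t])$ for a parameter $t$ of $R_\eta$. An element of the second term is a \emph{polar part}, and a preimage in the first term is a \emph{lift}. The module $H^1(W,M)=H^2_\fm(M)$ is $\fm$-power torsion and is unchanged by completion.

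A \emph{place} of $\eta$ centered at $\fm$ is a valuation of $k(\eta)$ that dominates $R/\eta$. There are finitely many and they are discrete. They correspond bijectively to the primes $\fq$ of $\wh R$ over $\eta$, which we call the \emph{branches} of $\eta$.

Let $N$ be a polynomial algebra over $R$ in any set of variables. The value of a valuation on a polynomial is the minimum of its values on the coefficients. A sequence $c_n$ of polar parts of $M\otimes N$ along $D$ is \emph{null} if there is a finitely generated submodule $Q\subset H^0(W-D,M)$ such that, for each $k$, all but finitely many $c_n$ have a lift in $\fm^kQ\otimes N$.

\begin{lem}\label{lem:null}
Let $c\in H^1_\eta(M\otimes N)$, and let $y\in N_\eta$ satisfy $v(y)>0$ for all places $v$ of $\eta$ centered at $\fm$. Then every sequence $c_n\in y^n\mathbb Z[y]c$ is null.
\end{lem}
\begin{proof}
Some power $\eta^j$ kills $c$. In $R_\eta/\eta^jR_\eta$ the coefficients of $y$ are integral over $R$. They generate a finite $R$-algebra $R'$ and lie in its Jacobson radical. Let $Q'$ be the $R'$-module generated by the coefficients of $c$. For each $k$ we have $c_n\in\fm^kQ'\otimes N$ if $n\gg0$. Some power $\fm^e$ kills $\partial Q'$. Take for $Q$ the module generated by lifts of finitely many generators of $\fm^eQ'$.
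\end{proof}

For $z\in X^{(2)}$ write $A_z=\shO_{X,z}$, and let $W_z$ and $\wh W_z$ be the punctured spectra of $A_z$ and $\wh A_z$. Put $H^2_z(\shM)=H^1(W_z,\shM)$. Let $Z\subset X^{(2)}$ be finite and $\shM$ coherent. All points of $\ol Z-Z$ have codimension $\ge3$, so passage to the limit gives the following facts, each valid after shrinking.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} An element $\alpha\in\bigoplus_{z\in Z}H^2_z(\shM)$ has an image in $H^2(X,\shM)$. The image vanishes if and only if $\alpha$ comes from $H^1(X-\ol Z,\shM)$. Every class that vanishes on $X-\ol Z$ is such an image.
\item\label{G2} A vector bundle on $X-\ol Z$ with trivializations over the $W_z$ extends to $X$. So does a map from it to $\shM$, if over each $W_z$ it is induced by a map $A_z^n\to\shM_z$. Only points of $\ol Z$ have to be removed for this.
\end{enumerate}
We also use freely that a coherent sheaf on an open subset extends to $X$, together with a given map to $\shM$.

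A polar part of $\shM$ along a divisor $D$ is an element $c\in\bigoplus H^1_\eta(\shM)$, the sum being over the generic points of $D$. By \eqref{eq:local} it gives classes $\partial_zc\in H^2_z(\shM)$. Since $c$ defines a class in $H^1$ outside a nowhere dense closed subset of $D$, almost all $\partial_zc$ vanish, and their sum has image zero in $H^2(X,\shM)$ after shrinking. On $\wh W_z$ the polar part has a component $c_\fq$ at each branch $\fq$, and $\partial_zc=\sum\partial c_\fq$.

Now let $\Omega\subset X^{(2)}$ meet every divisor in a finite set, and let $\shR$ be a sheaf of algebras whose stalks at $\Omega$ are polynomial algebras. Until Section~\ref{sec:centers} only $\shR=\shO_X$ is needed. A branch $\fq$ of $\eta$ at $z\in\Omega$ gives a function $v_\fq$ on $\shR_\eta$, by applying its place to the coefficients with respect to $\shR_z$. Branches at different points can have the same place, but not if $X$ is separated.

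\begin{defi}\label{def:select}
A finite set $\fB$ of branches at points of $\Omega$ is \emph{selectable} if for each $\eta\in X^{(1)}$ there is $y_\eta\in\shR_\eta$ such that all branches $\fq$ of $\eta$ at points of $\Omega$ satisfy
\[
v_\fq(1-y_\eta)>0\ \text{ if }\fq\in\fB,\qquad v_\fq(y_\eta)>0\ \text{ if }\fq\notin\fB.
\]
For a polar part $c$ we write $c_{\fB,z}$ for the sum of the $c_\fq$ over the branches $\fq\in\fB$ at $z$.
\end{defi}

\begin{lem}\label{lem:select}
\textup{(i)} Let $\fB$ be selectable and $c$ a polar part of $\shM$ along $D$. There are polar parts $c^{(n)}$ of $\shM\otimes\shR$ along $D$ such that $c^{(n)}-c_{\fB,z}$ is a null sequence on $\wh W_z$ for all $z\in\Omega$. In particular $\partial_zc^{(n)}=\partial c_{\fB,z}$ for $n\gg0$.

\textup{(ii)} It suffices to check the conditions of Definition~\ref{def:select} at those branches whose place occurs in $\fB$. In particular $\fB$ is selectable, already for $\shO_X$, if it contains all these branches.
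\end{lem}
\begin{proof}
(i) Multiply the component at $\eta$ by $1-(1-y_\eta^n)^n$. This is divisible by $y_\eta^n$ and congruent to $1$ modulo $(1-y_\eta)^n$. Apply Lemma~\ref{lem:null} to $\wh A_z$ and each branch.

(ii) By weak approximation there is $e\in\shO_{X,\eta}$ with $v(1-e)>0$ at the places occurring in $\fB$ and $v(e)>0$ at the other places centered in $\Omega$. Replace $y_\eta$ by $e^ny_\eta$ with $n\gg0$. For the last assertion start with $y_\eta=1$.
\end{proof}

\section{Vector bundles of rank two}\label{sec:ranktwo}

In this section we realize polar parts by vector bundles of rank two. This settles the separated case.

\begin{defi}
A \emph{chart} of a divisor $D$ consists of the following data for each generic point $\eta$ of $D$: an affine open neighborhood $U_\eta$ that meets no other component of $D$, and a function $t_\eta$ on $U_\eta$ with zero set $U_\eta\cap D$. The finite set $Z=X^{(2)}\cap(D-\bigcup U_\eta)$ is the \emph{boundary} of the chart. We require that no place of $\eta$ centered at a point of $Z$ has a center on $U_\eta$.
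\end{defi}

After removing from $X$ a closed subset of $D$ of codimension $\ge3$ in $X$, we have $D-\bigcup U_\eta=\ol Z$. We always do so.

\begin{lem}\label{lem:chart}
Every finite subset of $X^{(2)}\cap D$ lies in the boundary of a chart of $D$.
\end{lem}
\begin{proof}
Choose $U_\eta$ and $t_\eta$ avoiding the given points. Then pass to a smaller $U_\eta$ that avoids the centers of the finitely many places in question. The new boundary points lie in the old $U_\eta$, which is separated. So their places have no center on the new one.
\end{proof}

\begin{prop}\label{prop:serre}
Fix a chart of $D$ with boundary $Z$. Let $\shN$ be a coherent sheaf that is invertible on $X-\ol Z$ and trivial on each $U_\eta$. Let $c$ be a polar part of $\shN$ along $D$, and let $T\subset X^{(2)}\cap(D-Z)$ be finite. Then there is a complex $\shN\to\shV\to\shO$ on $X-\ol Z$, where $\shV$ is a vector bundle of rank $2$, with the following properties.
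\begin{enumerate}[label=\textup{(\roman*)}]
\item It is a split short exact sequence on $X-D$, and the resulting isomorphism $\det\shV\simeq\shN$ extends to $X-\ol Z$.
\item On $W_z$, $z\in Z$, it is an extension with class $\partial_zc$.
\item The map $\shN\to\shV$ vanishes at $T$, and at no point of codimension $\le1$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $\eta$, and put $R=\shO(U_\eta)$ and $t=t_\eta$. For each place $v$ of $\eta$ centered at $Z$ there is $g_v\in R$ with $v(g_v)<0$. For suitable exponents there is no cancellation in $g=\sum g_v^{n_v}$, so that $v(g)<0$ for all these $v$. If there is no such place, put $g=1$.

Write $c_\eta=r/(t^ah)$, where $h\in R-\eta$ vanishes on $T\cap U_\eta$. By Lemma~\ref{lem:null}, the classes $\partial_zc$, $z\in Z$, do not change if we replace $c_\eta$ by
\[
c_\eta+\frac1{t^{a+1}hg^n}=\frac{1+trg^n}{t^{a+1}hg^n},\qquad n\gg0 .
\]
The numerator is a unit along $V(t)$. After inverting it we have $c_\eta=1/(t'g')$ with $V(t')=V(t)$ and $g'=hg^n$.

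Let $\shV$ be $\shN\oplus\shO$ on $X-D$, and free on $U_\eta$ with basis $f_1=(1/t',g')$, $f_2=(0,t')$. This basis has determinant $1$. The first inclusion extends because $(1,0)=t'f_1-g'f_2$, and it vanishes exactly on $V(t',g')$. The second projection extends as well. Near $\eta$ it is split by $f_1/g'=(c_\eta,1)$, which gives (ii).
\end{proof}

\begin{lem}\label{lem:linebundle}
Let $U\subset X$ be a dense affine open subset, $\shM$ coherent and $m\in\shM(U)$. Fix a chart of $X-U$ with boundary $Z$. There is a line bundle $\shL$ on $X-\ol Z$, trivial on $U$ and on each $U_\eta$, and a map $\shL\to\shM$ that equals $m$ over $U$.
\end{lem}
\begin{proof}
For $n\gg0$ the section $t_\eta^nm$ extends to $U_\eta$. Let $\shL$ be $\shO$ on $U$ and have generator $t_\eta^n$ on $U_\eta$.
\end{proof}

\begin{thm}\label{thm:ranktwo}
Let $X$ be a separated noetherian scheme. Every coherent sheaf on $X$ is a quotient of a finite direct sum of coherent sheaves that are vector bundles of rank $2$ with trivial determinant on a big open subset. If $\dim X\le2$, they are such bundles on all of $X$.
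\end{thm}
\begin{proof}
The dense affine open subsets cover $X$. So with notation as in Lemma~\ref{lem:linebundle} it suffices to find such a bundle $\shE$, on a big open subset containing $U$, and a map $\shE\to\shM$ whose image over $U$ contains $m$.

Let $z\in Z$. Consider the $A_z$-module of sections of $\shL$ over $W_z$ whose image in $\shM$ comes from $\shM_z$. It generates $\shL|_{W_z}$, because $W_z$ is quasi-affine and $H^1_{\fm_z}(\shM_z)$ is torsion. By prime avoidance it contains a section that is non-zero at the generic points of $W_z$, and a second one that is non-zero at the finitely many zeros of the first. These give a Koszul sequence
\[
0\to\shL^{-1}\to\shO^2\to\shL\to0
\]
on $W_z$, with class $\alpha_z\in H^1(W_z,\shL^{-2})$.

The scheme $W_z\cap U$ is affine. By \eqref{eq:local}, $\alpha_z$ is the class of a polar part along $X-U$. As $X$ is separated, Lemma~\ref{lem:select} with $\Omega=Z$ yields a single polar part $c$ with $\partial_zc=\alpha_z$ for all $z\in Z$. Apply Proposition~\ref{prop:serre} to a coherent extension of $\shL^{-2}$, and put $\shE=\shV\otimes\shL$. Over $W_z$ the sequence $\shL^{-1}\to\shE\to\shL$ is isomorphic to the Koszul sequence. Hence $\shE$, the trivialization of $\det\shE$ and the map $\shE\to\shL\to\shM$ extend across $Z$ by \ref{G2}.
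\end{proof}

Rank one does not suffice, as the proper surfaces with trivial Picard group in \cite{Sch99} show.

\section{Extending resolutions across points of codimension two}\label{sec:gluing}

We now isolate the obstruction to building a resolution from local ones. The use of successive extensions goes back to \cite{SV04} and \cite[\S2]{Gro12}. Instead of making the obstruction group vanish, we kill one class at a time.

\begin{defi}
Let $Z\subset X^{(2)}$ be finite and $\shM$ coherent. An element $\alpha\in\bigoplus_{z\in Z}H^2_z(\shM)$ is \emph{effaceable} if, after shrinking, there is a vector bundle $\shS$ with a section $s$ such that $s$ vanishes at no point of $Z$ and at no point of codimension $\le1$, and $\alpha\otimes s$ has image zero in $H^2(X,\shM\otimes\shS)$.
\end{defi}

Tensor products show that sums of effaceable elements are effaceable.

\begin{prop}\label{prop:extend}
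Suppose that all elements of $\bigoplus_{z\in Z}H^2_z(\shM)$ are effaceable, for all $\shM$. Then a coherent sheaf $\shG$ that is locally free on $X-\ol Z$ is a quotient of a vector bundle, after shrinking.
\end{prop}
\begin{proof}
By adding a summand we may assume that $\shG$ has constant rank and trivial determinant on $X-\ol Z$. Choose surjections $A_z^n\to\shG_z$, $z\in Z$, with the same $n$. On $W_z$ the kernel is a vector bundle with trivial determinant. Every vector bundle of rank $\ge2$ on $W_z$ has a nowhere vanishing section, by the modified Bourbaki lemma of \cite[\S2]{Gro12}. So over $W_z$ our surjection factors as
\[
\shO^n=\shG_{z,r}\to\dots\to\shG_{z,1}\to\shG_{z,0}=\shG|_{W_z},
\]
where each arrow is surjective with kernel $\shO$.

We construct vector bundles $\shG_j$ on $X-\ol Z$ with surjections onto $\shG$, such that $\shG_j|_{W_z}$ is the direct sum of $\shG_{z,j}$ and a trivial bundle mapping to zero in $\shG$. Start with $\shG_0=\shG$. Given $\shG_j$, the sum of $\shG_{z,j+1}$ and this trivial bundle is an extension of $\shG_j|_{W_z}$ by $\shO$, with class $\alpha_z\in H^1(W_z,\shG_j^\vee)$. Let $(\shS,s)$ efface $\alpha=(\alpha_z)$. By \ref{G1}, $\alpha\otimes s$ comes from an extension $\shG_{j+1}$ of $\shG_j$ by $\shS$. It has the required form over $W_z$, because $s$ is part of a basis of $\shS_z$.

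By \ref{G2}, the bundle $\shG_r$ and its map to $\shG$ extend across $Z$. The extended map is surjective at all points of codimension $\le2$.
\end{proof}

Call $p\in X^{(2)}$ \emph{tame} if it lies in $U_\eta\cap D$ for a chart of some irreducible divisor $D=\ol{\{\eta\}}$. By Lemma~\ref{lem:chart}, a divisor contains only finitely many points of $X^{(2)}$ that are not tame.

\begin{lem}\label{lem:tame}
An element $\alpha\in\bigoplus_{z\in Z}H^2_z(\shM)$ is effaceable if its non-zero components lie at tame points.
\end{lem}
\begin{proof}
We may assume that $\alpha\in H^2_p(\shM)$, with $p$ and $D$ as above. Then $W_p-D$ is affine, and the places of $\eta$ centered at $p$ have no other center in $X^{(2)}$. Choose a new chart of $D$ whose boundary $Z'$ contains $Z\cap D$. By \eqref{eq:local} and Lemma~\ref{lem:select} there is a polar part $c$ along $D$ with $\partial_pc=\alpha$ and $\partial_zc=0$ for $z\in Z'-\{p\}$. Let $T$ be the finite set of points $x\ne p$ with $\partial_xc\neq0$. Then $\alpha$ and $-\sum_{x\in T}\partial_xc$ have the same image in $H^2(X,\shM)$.

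Apply Proposition~\ref{prop:serre} to $\shN=\shO$, the polar part $0$ and the set $T$. The extension splits over $W_z$ for $z\in Z'$. So $\shV$ extends across $Z'$, with a section $s$ that vanishes at $T$, but at no point of $Z$ and at no point of codimension $\le 1$. For $n\gg0$ the section $s^{\otimes n}$ kills the torsion elements $\partial_xc$, $x\in T$.
\end{proof}

\section{Separating the centers of a valuation}\label{sec:centers}

It remains to efface classes at points that are not tame. We construct an algebra $\shR$ for which, in the end, a single branch will be selectable.

Fix a finite set $Z\subset X^{(2)}$. Let $\Omega$ be the union of $Z$ and the set of points of $X^{(2)}$ that are not tame. Let $X^\flat$ consist of $\Omega$ and all points of codimension $\le1$, with the topology and structure sheaf induced from $X$. It is a noetherian space and the intersection of its open neighborhoods. Vector bundles on $X^\flat$ extend to such a neighborhood.

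\begin{lem}\label{lem:R}
There is a sheaf of algebras $\shR$ on $X^\flat$ with $H^1(X^\flat,\shR)=0$ whose stalks are polynomial algebras. It is a filtered union of vector bundles, each containing $1$ as a nowhere vanishing section.
\end{lem}
\begin{proof}
Put $\shR_0=\shO$. Given a cocycle $(a_{ij})$ with values in $\shR_n$, glue the algebras $\shR_n[u_i]$ by $u_j=u_i+a_{ij}$. The class of the cocycle dies in the resulting algebra. Let $\shR_{n+1}$ be the tensor product of these algebras over all classes in $H^1(X^\flat,\shR_n)$, and put $\shR=\varinjlim\shR_n$. Cohomology commutes with filtered colimits, so $H^1(X^\flat,\shR)=0$.

By ordering monomials we obtain a well-ordered filtration of $\shR$ that starts with $\shO\cdot1$ and has successive quotients $\shO$. An extension of $\shO$ by a filtered union of vector bundles is induced from one of them, so it is again such a union. The last assertion follows by transfinite induction.
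\end{proof}

Let $\xi$ be a generic point of $X$, put $K=k(\xi)$, and let $w$ be a non-trivial real valuation of $K$ with residue field $\kappa(w)$. Put
\[
\Omega(w)=\{z\in\Omega\cap\ol{\{\xi\}}: w\ge0\text{ on }A_z\}.
\]
This set is finite: $w$ has finitely many centers on $X$, all of codimension $\ge1$, and each $z\in\Omega(w)$ is a specialization of one of them. For $z\in\Omega(w)$ let $w_z$ be the function on $\shR_\xi\otimes K$ obtained by applying $w$ to the coefficients with respect to $\shR_z$.

We say that $y\in\shR_\xi\otimes K$ \emph{isolates} $J\subset\Omega(w)$ if $w_z(1-y)>0$ for $z\in J$ and $w_z(y)>0$ for $z\in\Omega(w)-J$. The sets that can be isolated are stable under complements and intersections. The minimal non-empty ones therefore partition $\Omega(w)$. We call them the \emph{clusters} of $w$. Our aim is to show that enough clusters consist of one point.

\begin{lem}\label{lem:runge}
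Let $J$ be a cluster of $w$. Let $c$ be a polar part of $\shR$ along $D$ with lifts $c_z$ at all $z\in\Omega\cap D$, and put $c_z=0$ for $z\in\Omega-D$. Suppose that for each $z\in J$ there is $\gamma_z\in K$ with $w_z(c_z-\gamma_z)\ge0$. Then $w(\gamma_z-\gamma_{z'})\ge0$ for all $z,z'\in J$.
\end{lem}
\begin{proof}
Consider the exact sequence of local cohomology
\[
\textstyle\bigoplus_z H^1_z(\shR)\to H^1_D(X^\flat,\shR)\to\bigoplus_\eta H^1_\eta(\shR)\to\bigoplus_zH^2_z(\shR),
\]
where $z$ runs over $\Omega\cap D$. It shows that $c$ comes from a class in $H^1_D(X^\flat,\shR)$ whose restriction to each $\Spec A_z$ is given by $c_z$. Since $H^1(X^\flat,\shR)=0$, there is $u\in H^0(X^\flat-D,\shR)$ such that $u-c_z$ comes from $\shR_z$ for all $z\in\Omega$. Thus $w_z(u-\gamma_z)\ge0$ for $z\in J$.

Choose $z_0,z_1\in J$ such that $d=\gamma_{z_1}-\gamma_{z_0}$ has minimal value, and suppose that $w(d)<0$. Put $x=(u-\gamma_{z_0})/d$ and $x_z=(\gamma_z-\gamma_{z_0})/d$. Then $w(x_z)\ge0$ and $w_z(x-x_z)>0$. The set $J_0=\{z\in J: w(x_z)>0\}$ contains $z_0$ but not $z_1$. If $y$ isolates $J$, then
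\[
y^n\prod_{z\in J-J_0}(1-x/x_z)
\]
isolates $J_0$ for $n\gg0$. This contradicts the minimality of $J$.
\end{proof}

\begin{lem}\label{lem:divisor}
Let $z$ and $z'$ lie in the same cluster of $w$. If the center $\eta$ of $w$ on $\Spec A_z$ has codimension $1$, then $\eta$ is also its center on $\Spec A_{z'}$. Consequently, if $w$ is centered at one point of a cluster, then it is centered at all of them.
\end{lem}
\begin{proof}
Let $t$ be a parameter of $\shO_{X,\eta}$, and $e$ a unit with positive value at all places of $\eta$ centered in $\Omega$. By Lemma~\ref{lem:null}, the polar parts $c=e^n/t$ at $\eta$ form a null sequence at all points of $\Omega\cap\ol{\{\eta\}}$. So they have lifts for $n\gg0$, and $w(c_z)<0$. Suppose that the center of $w$ on $\Spec A_{z'}$ is not $\eta$. If it is not $z'$, then $c_{z'}$ is regular there. If it is $z'$, the definition of a null sequence provides a lift with $w(c_{z'})\ge0$ for $n\gg0$. Both cases contradict Lemma~\ref{lem:runge}.
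\end{proof}

If $w$ is centered at $z$, it extends by continuity to $\wh A_z$, with the value $\infty$ on a prime over $\xi$. We call this prime the \emph{support} of $w$. The field $K$ is dense in its residue field.

\begin{prop}\label{prop:criterion}
Let $w$ be centered at $z\in\Omega$, and let $z'$ be another point of the cluster of $z$. Let $c$ be a polar part of $\shO_X$, and $\fB$ a selectable set of branches, none of them at $z'$. Suppose that for every $x\in\Omega$ the polar part $c_{\fB,x}$ has a lift $\gamma_x$ on $\wh W_x$. Then $w(\gamma_z)\ge0$.
\end{prop}
\begin{proof}
We may take $\gamma_{z'}=0$. For $n\gg0$ the polar part $c^{(n)}$ of Lemma~\ref{lem:select} has lifts at all points of $\Omega$. Let $x$ be a point of the cluster. By Lemma~\ref{lem:divisor}, $w$ is centered at $x$. So for $n\gg0$ there is a lift of $c^{(n)}$ on $\wh W_x$ that differs from $\gamma_x$ by an element of value $\ge0$. It differs from a lift on $W_x$ by an element of $H^0(W_x,\shR)\otimes_{A_x}\wh A_x$. By approximating the coefficients of this element we find a lift $c_x$ on $W_x$ with $w_x(c_x-\gamma_x)\ge0$. Now approximate $\gamma_x$ by an element of $K$ and apply Lemma~\ref{lem:runge}.
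\end{proof}

We also need to let the valuation vary. Let each $v_n$ be a real valuation of $K$, or a real-valued place of a point of codimension $1$ in $\ol{\{\xi\}}$. We write $v_n\to w$ if for every function $g$ on a neighborhood $U$ of $\xi$, the point carrying $v_n$ lies in $U$ for $n\gg0$ and $v_n(g)\to w(g)$. The set $\Omega(v_n)$ and the notion of isolation are defined as before.

\begin{lem}\label{lem:semicont}
Suppose that $v_n\to w$ and that $y$ isolates $J\subset\Omega(w)$. For $n\gg0$ we have $\Omega(v_n)\subset\Omega(w)$, and a fixed extension of $y$ to a neighborhood of $\xi$ isolates $J\cap\Omega(v_n)$ for $v_n$.
\end{lem}
\begin{proof}
Let $U\ni\xi$ belong to a finite affine open cover of $X$. If $w$ is negative on some function on $U$, then so is $v_n$ for $n\gg0$. Otherwise $w$ has a center on $U$, and for $n\gg0$ the generators of its ideal have positive value under $v_n$. A center of $v_n$ on $U$ is then a specialization of that of $w$. This proves the first assertion. The second involves only finitely many coefficients of $y$ and $1-y$.
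\end{proof}

\section{Residue fields within a cluster}\label{sec:residue}

Two centers of a valuation can have algebraically independent residue fields. An example arises by gluing the two small resolutions of a threefold node along the complement of their exceptional curves. We show that such centers lie in different clusters. From now on we assume:
\begin{equation}\label{eq:hyp}
\text{$\dim X\le2$, or $X$ is of finite type over a separated noetherian scheme.}\tag{$*$}
\end{equation}

We first recall some facts on surfaces. Let $z\in X^{(2)}$, and let $\fp$ be a prime of $\wh A_z$ over $\xi$ with $\dim\wh A_z/\fp=2$. A \emph{model} is a regular scheme $Y$ obtained by blowing up a non-zero ideal of $\wh A_z/\fp$. Models exist by Lipman's theorem \cite{Lip78}. By blowing up closed points we can arrange that the closed fiber, which is connected, forms a strict normal crossings divisor together with any given curves. A curve not contained in the closed fiber is called \emph{horizontal}. It meets the closed fiber in a single point, because $\wh A_z$ is complete.

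Let $w$ be centered at $z$. If $w$ has rational rank $2$, or if $\kappa(w)$ is transcendental over $k(z)$, then the support of $w$ is such a prime $\fp$, by Abhyankar's inequality. In the second case $w$ is proportional to $\ord_E$ for a component $E$ of the closed fiber of some model, and $k(E)=\kappa(w)$ \cite{Abh56}. We then call $w$ \emph{divisorial at $z$}.

For an odd prime $\ell$ put $F_\ell(u)=1+u+\dots+u^{\ell-1}$. In any field, its roots avoid a given finite set when $\ell$ is large. We use two elementary facts.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Let $v_n\to w$, all centered at $z$, where $w$ has support $\fp$. If the center of $w$ on $Y$ lies in a closed subset $\Gamma$, then so does the center of $v_n$ for $n\gg0$.
\item\label{M2} Let $w=\ord_E$, and let $u\in K$ restrict to a non-constant function on $E$. For $\ell\gg0$ the curves $F_\ell(u)=0$ that meet $E$ where $u$ is regular are branches at $z$. Suitably normalized, their places tend to $w$ as $\ell\to\infty$.
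\end{enumerate}
For \ref{M1}, note that the values on $\fm_z$ are bounded away from $0$, so the extensions to $\wh A_z$ converge pointwise. Having a center outside $\Gamma$ on a given affine chart of the blow-up is a closed condition. For \ref{M2}, choose $t\in K$ with $w(t)=1$. For each $g\in K^\times$ the function $g/t^{w(g)}$ is a unit at all but finitely many points of $E$, and the curves in question avoid these points for $\ell\gg0$.

\begin{lem}\label{lem:ore}
Let $A\to B_i\to B$, $1\le i\le r$, be local homomorphisms of artinian local rings. Suppose that $B$ is finite over each $B_i$, and that the residue field $F$ of $B$ is finitely generated over that of $A$. Let $\lambda_i\colon B\to T_i$ be $B_i$-linear maps to modules of length $l_i$. If $\mathfrak a\subset B$ is an ideal of colength greater than $\sum l_i$, then $\bigcap\ker\lambda_i\not\subset\mathfrak a$.
\end{lem}
\begin{proof}
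We may assume that all rings are subrings of $B$. Let $B_i'$ be the finite \'etale local $B_i$-algebra whose residue field is the separable closure of that of $B_i$ in $F$. It maps to $B$. The adjoint $B\to\operatorname{Hom}_{B_i}(B_i',T_i)$ of $\lambda_i$ has kernel contained in $\ker\lambda_i$, and its target has length $l_i$ over $B_i'$. So we may assume that $F$ is purely inseparable over the residue field of each $B_i$.

Suppose that $F$ has characteristic $p>0$. For $n\gg0$ every $B_i$ contains the subring $B_0$ generated by $A$ and all $p^n$-th powers in $B$. The residue field of $B_0$ has finite index $d$ in $F$. Over $B_0$, the colength of $\bigcap\ker\lambda_i$ is at most $d\sum l_i$, and that of $\mathfrak a$ is larger.

Suppose that $F$ has characteristic $0$. Choose a coefficient field $k\subset A$, and coefficient fields $F_i\subset B_i$ containing $k$. Use $F_1$ to identify $B$ with $F^n$, so that $\mathfrak a$ becomes a coordinate subspace. Two lifts of an element of $F$ differ by a nilpotent. Hence an $F_i$-linear form on $B$ is a $k$-linear differential operator $F^n\to F$. Thus $\bigcap\ker\lambda_i$ is defined by $\sum l_i$ linear equations with coefficients in the ring $\mathcal D$ of differential operators of $F/k$. This ring is a noetherian domain, hence an Ore domain \cite[Ch.~2 and~15]{MR01}. Linear algebra over its skew field of fractions gives a solution $(Q_1,\dots,Q_n)\in\mathcal D^n$ with $Q_j\ne0$ for some coordinate $j$ that vanishes on $\mathfrak a$. Choose $g\in F$ with $Q_j(g)\neq0$. Then $(Q_1(g),\dots,Q_n(g))$ lies in $\bigcap\ker\lambda_i$ but not in $\mathfrak a$.
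\end{proof}

\begin{prop}\label{prop:residue}
Let $w$ be divisorial at $z\in\Omega$, and let $z'$ lie in the cluster of $z$. Then every element of $k(z')\subset\kappa(w)$ is algebraic over $k(z)$. Consequently $w$ is divisorial at $z'$, and $k(z)$ and $k(z')$ have the same algebraic closure in $\kappa(w)$.
\end{prop}
\begin{proof}
The consequence follows from the first assertion and Abhyankar's inequality. Fix a finite affine open cover $U_j$ of $X$, and a member $U'$ containing $z'$. Suppose that some $y\in\shO(U')$ has residue $\bar y\in\kappa(w)$ transcendental over $k(z)$.

\medskip
\emph{Case (i): $\dim X\le2$.} Then $z'$ is closed, so $\shO(U')\to k(z')$ is surjective. Realize $w$ by a curve $E$ on a model over $z$. All functions on $U'$ have their poles on one fixed divisor of the model, and none has a pole along $E$. So all elements of $k(z')$ are regular on one fixed dense open subset of $E$. This fails for $1/F_\ell(\bar y)$ with $\ell\gg0$.

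\medskip
\emph{Case (ii): $X$ is of finite type over a separated noetherian scheme $S$.} We may assume that each $U_j$ lies over an affine open subset of $S$. All centers of $w$ lie over the same point of $S$; let $A$ be its local ring. Choose a finitely generated $A$-subalgebra $C\subset\shO_{X,\xi}$ on which $w\ge0$, subject to the following condition for each $U_j\ni\xi$. If $w$ has a center on $U_j$, then $C$ contains the image of $\shO(U_j)$. Otherwise $C$ contains the inverse of some $g\in\shO(U_j)$ with $w(g)<0$. Let $\fe\subset C$ be the center of $w$. Since $y\in C$, the dimension inequality shows that $\fe$ has height one, and that the fiber of $V(\fe)$ over $z$ is a curve.

Let $z_i$ be the centers of $w$ in $\Omega$. The localization of $C$ over $z_i$ is an affine blow-up algebra $A_{z_i}[I_i/f_i]$, with $f_i\in\fm_{z_i}$ coming from $C$. After inverting an element outside $\fe$, we may assume that all $f_i$ have zero set $V(\fe)$. Let $t$ be one of them. We may also assume that no point of $V(\fe)$ maps to a point of $\Omega$ other than the $z_i$, because $\Omega(w)$ is finite.

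For $\ell\gg0$ there is a closed point $b$ of the fiber over $z$ at which $F_\ell(y)$ vanishes. The local ring $B=C_b$ has dimension $2$. It does not dominate $A_{z'}$, in which $F_\ell(y)$ is a unit. Choose $x\in\fm_B-\fe B$. As $B[1/t]$ is a localization of $A_z$, the minimal primes $\eta$ of $x$ are points of $X^{(1)}$. Consider their places centered at $\fm_B$, and let $\fB$ be the set of all branches at points of $\Omega$ that have one of these places. It is selectable by Lemma~\ref{lem:select}. By the choice of $C$, the centers in $\Omega$ of each of these places are exactly the $z_i$ dominated by $B$. These include $z$ but not $z'$.

Fix such a $z_i$, and let $\pi\colon Y_i\to\Spec\wh A_{z_i}$ be the blow-up of $I_i$. The equation $x=0$ near $b\in Y_i$ defines a Cartier divisor $\Phi_i$ on $Y_i$ that is finite over $\wh A_{z_i}$. Its non-closed points are the branches in $\fB$ at $z_i$. Choose $n$ with $\pi_*(I_i^n\shO_{Y_i})=I_i^n\wh A_{z_i}$. Choose a coherent sheaf $\shM_i$ on $Y_i$ that equals $I_i^n\shO_{Y_i}$ off the closed fiber, and equals $t^{-1}\shO$ on the open subset given by $C$. The module $T_i=H^1(Y_i,\shM_i)$ has finite length, since $\pi$ is finite over $\wh W_{z_i}$.

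Let $m$ exceed the sum of the lengths of the $T_i$. For $h\in B$, the fraction $c=h/(tx^m)$ is a section of $\shM_i(m\Phi_i)/\shM_i$. Let $\lambda_i(h)\in T_i$ be its boundary. The maps $\lambda_i$ are $A_{z_i}$-linear, and they vanish on $x^mB+t^kB$ for $k\gg0$. The ideal $\fe B+x^mB$ has colength at least $m$. By Lemma~\ref{lem:ore} there is an $h$ outside this ideal with $\lambda_i(h)=0$ for all $i$.

Then $c$ comes from a global section $\gamma_i$ of $\shM_i(m\Phi_i)$, and $\gamma_i$ is a lift of $c_{\fB,z_i}$. Near $b$ it has the form $(h+x^m\beta)/(tx^m)$ with $\beta$ regular. The numerator does not vanish along $\fe$, so $w(\gamma_i)=-w(t)<0$. For $z_i=z$ this contradicts Proposition~\ref{prop:criterion}.
\end{proof}

\section{Propagation along the dual graph}\label{sec:propagation}

Fix $z\in\Omega$ and a prime $\fp$ of $\wh A_z$ with $\dim\wh A_z/\fp=2$. If $z\in\Omega(w)$, we write $J(w)$ for the cluster of $z$. We show that $J(w)$ is constant on the dual graph of a model, and deduce that it consists of $z$ alone.

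As in \cite{FJ04}, an edge of the dual graph is viewed as a segment of valuations. Given regular parameters $y_1,y_2$ at a closed point of a model, let $w_r$ be the monomial valuation with weights $(1-r,r)$, where $0\le r\le1$. We restrict it to $K$.

\begin{prop}\label{prop:constant}
Suppose that $w=w_{r_0}$ is centered at $z$. Then $J(w_r)=J(w)$ for all rational $r$ sufficiently close to $r_0$.
\end{prop}
\begin{proof}
By symmetry it suffices to treat $r>r_0$. Let $z_i$ be the points of $J(w)$. Then $w$ is centered at each $z_i$ by Lemma~\ref{lem:divisor}. Either $w$ has rational rank $2$, or it is divisorial at each $z_i$ by Proposition~\ref{prop:residue}. So its support $\fp_i\subset\wh A_{z_i}$ has dimension $2$. Choose models $Y_i$ for the $\fp_i$, taking the given one for $z$. Below we modify them only by blowing up closed points.

Once an irreducible affine neighborhood $U$ of $\xi$ is given, we choose $f_i\in\wh A_{z_i}-\fp_i$ as follows. It vanishes at the closed point, at all associated primes other than $\fp_i$, and outside the preimage of $U$. Moreover, $Y_i$ is the blow-up of an ideal that contains a power of $f_i$. The last property persists when closed points are blown up.

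\medskip
\emph{Step 1: Two common coordinates.} We find $U$, a unit $t$ on $U$ with $w(t)>0$, and $\psi\in\shO(U)$ with the following properties. Here $\Gamma_i\subset Y_i$ is the closure of the center of $w$, which is a node or a component of the closed fiber. The other components meeting $\Gamma_i$ are its \emph{neighbors}. We put $\sigma(C)=\ord_C\psi/\ord_Ct$ and $\sigma_0=w(\psi)/w(t)$.
\begin{enumerate}[label=(\alph*)]
\item Near $\Gamma_i$ the closed fiber has strict normal crossings, $t$ vanishes on it, and $t,\psi,f_i$ are units off it.
\item Each neighbor $C$ meets $\Gamma_i$ once and has $\sigma(C)\neq\sigma_0$. Exactly one neighbor has $\sigma(C)<\sigma_0$; it meets $\Gamma_i$ in a node $q_i$.
\item For $z_i=z$, the $w_r$ with $r>r_0$ close to $r_0$ are monomial at $q_i$, and $w_r(\psi)/w_r(t)<\sigma_0$.
\end{enumerate}

If $r_0$ is irrational, take units $t,\psi$ on some $U$ with rationally independent values and $w(t)>0$. Arrange that $V(f_i)$ has strict normal crossings. Then the center of $w$ is a node, at which $t$ and $\psi$ are independent monomials up to units. Blowing up this center repeatedly gives (a) and (b). To get (c), replace $\psi$ by $\psi^{-1}$ if necessary.

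If $r_0$ is rational, we may assume that each $\Gamma_i$ is a regular curve with function field $\kappa(w)$. By Proposition~\ref{prop:residue} these curves have the same closed points, namely the places of $\kappa(w)/k(z)$. The $w_r$ with $r>r_0$ close to $r_0$ are centered at one such point $q$. By Riemann--Roch there is $\psi_0\in K$ with $w(\psi_0)=0$ whose residue is non-constant and has $q$ as its only pole. Choose $t$ with $w(t)>0$. Choose $U$, inside an affine neighborhood $U_z$ of $z$, such that $t^{\pm1}$ and $\psi_0$ come from $\shO(U)$. Arrange that the $V(f_i)$ have strict normal crossings. Let $\Sigma$ be the finite set consisting of $q$ and of the points at which some $\Gamma_i$ meets another component of $V(f_i)$.

Now put $\psi=P(\psi_0)$, where $P$ is a polynomial over $\shO(U_z)$ whose reduction to $k(z)$ is non-constant and vanishes at the values of $\psi_0$ on $\Sigma-\{q\}$. Then $\sigma_0=0$, and the residue of $\psi$ has a pole at $q$ and vanishes on $\Sigma-\{q\}$. At the points of $\Gamma_i-\Sigma$ the function $\psi$ is regular on $Y_i$, because its poles lie on $V(f_i)$. So wherever $\Gamma_i$ meets another component of $V(f_i)\cup\operatorname{div}(\psi)$, the residue of $\psi$ has a zero, except for the pole at $q$. Blowing up these points of $\Gamma_i$ repeatedly gives (a), (b) and (c).

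\medskip
\emph{Step 2: The valuation $w_r$ on the other models.} Let $r>r_0$ be rational. Put $w'=w_r$ and $J'=J(w')$, and write $\sigma'=w'(\psi)/w'(t)=a/b$ with $b>0$. By Lemma~\ref{lem:semicont} and \ref{M1}, the following holds if $r$ is close to $r_0$. We have $J'\subset J(w)$; for $z_i\in J'$ the center of $w'$ on $Y_i$ lies on $\Gamma_i$; and $|\sigma_0-\sigma'|<|\sigma(C)-\sigma'|$ for all neighbors $C$.

Put $u=\psi^bt^{-a}\in\shO(U)$. Blow up nodes over $q_i$ until there is a curve $E_i$ with $\sigma(E_i)=\sigma'$. Let $\wt\Gamma_i$ denote the preimage of $\Gamma_i$, now and after later blow-ups. By (a) and (b), $u$ is a morphism to $\mathbb P^1$ near $\wt\Gamma_i$. It is non-constant on $E_i$, and equal to $0$ or $\infty$ on the other components of $\wt\Gamma_i$.

By (c), the residue of $u$ in $\kappa(w')$ is transcendental over $k(z)$. By Proposition~\ref{prop:residue}, applied to $w'$, it is transcendental over $k(z_i)$ for all $z_i\in J'$. So for these $z_i$ the center of $w'$ is $E_i$, and $w'$ is proportional to $\ord_{E_i}$.

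\medskip
\emph{Step 3: A selectable set.} For $z_i\in J'$, let $\fB_i$ be the set of horizontal curves $F_\ell(u)=0$ that meet $\wt\Gamma_i$. They meet it on $E_i$. We claim that $\fB=\bigcup\fB_i$ is selectable for $\ell\gg0$. By \ref{M2}, its places $v$ tend to $w'$. By Lemma~\ref{lem:semicont}, an element isolating $J'$ for $w'$ also isolates $J'\cap\Omega(v)$ for $v$. If $v$ is centered at $z_j\in J'$, the corresponding branch meets $\wt\Gamma_j$ by \ref{M1}, and $F_\ell(u)$ vanishes on it. So it belongs to $\fB_j$. Among the branches with place $v$, those in $\fB$ are therefore exactly those at points of $J'$. The claim follows from Lemma~\ref{lem:select}(ii).

\medskip
\emph{Step 4: A function with a pole at $w$.} Put $k=(\ell-1)/2$. As $\ell$ is large, there is an integer $e$ with $|\sigma_0-\sigma'|<e/(kb)<|\sigma(C)-\sigma'|$ for all neighbors $C$. Put
\[
\varphi=\frac{u^k}{t^eF_\ell(u)}.
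\]
Since $F_\ell$ has degree $2k$, each component $C$ of the closed fiber meeting $\wt\Gamma_i$ satisfies
\[
\ord_C\varphi=\bigl(kb\,|\sigma(C)-\sigma'|-e\bigr)\ord_Ct,
\]
and the same formula holds for $w$. Thus $w(\varphi)<0$, and $\varphi$ has no pole along the neighbors.

Let $z_i\in J'$, and blow up further so that $\varphi$ is a morphism on $Y_i$. Every component of $\varphi^{-1}(\infty)$ that meets $\wt\Gamma_i$ is contained in $\wt\Gamma_i$ or belongs to $\fB_i$. These components therefore form an open and closed subset $\Phi_i$ of $\varphi^{-1}(\infty)$. It contains the center of $w$.

We now restore the nilpotents. Let $I_0\subset\wh A_{z_i}$ be the preimage of the ideal defining $Y_i$. Write $\varphi=g/g'$, where $g,g'\in\wh A_{z_i}$ arise from $u^k$ and $t^eF_\ell(u)$ by multiplying with a power of $f_i$. Let $\pi\colon Y_i'\to\Spec\wh A_{z_i}$ be the blow-up of $I=f_iI_0\cdot(g,g')$. It has reduction $Y_i$ and no embedded points. The function $\varphi$ is a morphism on $Y_i'$, so $\Phi_i$ becomes a Cartier divisor with equation $1/\varphi$. For $n\gg0$ the ideal $\shL=I^n\shO_{Y'_i}$ satisfies
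\[
\pi_*\shL=I^n\quad\text{and}\quad H^1(Y_i',\shL)=0 .
\]
By (a), near $\Phi_i$ the zero set of $\shL$ is the closed fiber. There $t$ is locally the sum of a regular function that cuts out the closed fiber and a nilpotent function that is regular off it. Hence $t^N$ is a section of $\shL$ near $\Phi_i$ for $N\gg0$.

Choose one such $N$ for all $z_i\in J'$. Then choose $m$ so that $c=t^N\varphi^m$ has $w(c)<0$. The section $c$ of $\shL(m\Phi_i)/\shL$ comes from a global section $\gamma_i$ of $\shL(m\Phi_i)$. Regard $c$ as a polar part at the points of $X^{(1)}$ below $\fB$, all of which lie in $U$. Since $\pi_*\shL\subset\wh A_{z_i}$ and $\pi$ is an isomorphism over $\fB_i$, the section $\gamma_i$ is a lift of $c_{\fB,z_i}$. Moreover $w(\gamma_i-c)\ge0$, so $w(\gamma_i)<0$. If there were a point $z'\in J(w)-J'$, this would contradict Proposition~\ref{prop:criterion}.
\end{proof}

The affine diagonal enters in the next proof.

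\begin{cor}\label{cor:branch}
There is a branch $\fq\supset\fp$ at $z$ such that $\{\fq\}$ is selectable.
\end{cor}
\begin{proof}
Let $w=\ord_E$ for a component $E$ of the closed fiber of a model. By \ref{M2}, Lemma~\ref{lem:semicont} and Lemma~\ref{lem:select}(ii), it suffices to show that $J(w)=\{z\}$.

Let $z'\in J(w)$ be another point, and let $U'$ be an affine neighborhood of $z'$ not containing $z$. Since $X$ has affine diagonal, the preimage of $U'$ in $\Spec\wh A_z/\fp$ is affine. So it is strictly smaller than the punctured spectrum. Hence our model contains a horizontal curve $H$ whose generic point maps to a point $\eta\in X^{(1)}-U'$. We may assume that $H$ and the closed fiber form a strict normal crossings divisor.

By Proposition~\ref{prop:constant}, $J(w_r)$ is locally constant in $r$ as long as $w_r$ is centered at $z$. The dual graph is connected. So the cluster of $z$ equals $J(w)$ along a path from $E$ to $H$, except possibly at the endpoint $\ord_H$. Lemma~\ref{lem:semicont} gives $z'\in J(\ord_H)$. By Lemma~\ref{lem:divisor} we get $\eta\in\Spec A_{z'}\subset U'$, a contradiction.
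\end{proof}

\section{Proof of the resolution property}\label{sec:proof}

We can now remove the obstruction described in Section~\ref{sec:gluing}.

\begin{prop}\label{prop:efface}
Assume \eqref{eq:hyp}. For every finite set $Z\subset X^{(2)}$ and every coherent sheaf $\shM$, all elements of $\bigoplus_{z\in Z}H^2_z(\shM)$ are effaceable.
\end{prop}
\begin{proof}
It suffices to treat $\alpha\in H^2_z(\shM)$ for a single $z\in Z$. On each $2$-dimensional component of $\Spec\wh A_z$ choose a branch $\fq_j$ as in Corollary~\ref{cor:branch}. The Hartshorne--Lichtenbaum theorem \cite[Thm.~3.1]{Har68} says that $H^2_{\mathfrak a}$ vanishes on modules over a complete $2$-dimensional local ring if $V(\mathfrak a)$ meets every $2$-dimensional component in positive dimension. So $H^1(\wh W_z-\{\fq_j\}_j,\shM)=0$. By \eqref{eq:local}, the classes $\partial c_{\fq_j}$ of polar parts $c$ on $X$ generate $H^2_z(\shM)$ over $\wh A_z$. They also generate it over $A_z$, since it is a torsion module. Lemma~\ref{lem:select} now gives a polar part $c$ of $\shM\otimes\shR$ with
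\[
\partial_zc=\alpha\otimes1,\qquad\partial_xc=0\quad\text{for }x\in\Omega-\{z\}.
\]

By Lemma~\ref{lem:R}, the same holds for a polar part of $\shM\otimes\shS$, where $\shS$ is a vector bundle on $X^\flat$ with a nowhere vanishing section $s$. After shrinking, $(\shS,s)$ is defined on $X-\ol T$ for a finite set $T\subset X^{(2)}-\Omega$, and $s$ vanishes nowhere there. We enlarge $T$ by the finitely many points $x\ne z$ with $\partial_xc\ne0$. Then $\alpha\otimes s$ has image zero in $H^2(X-\ol T,\shM\otimes\shS)$, and all points of $T$ are tame.

Extend $\shS^\vee\to\shO$ to a map of coherent sheaves on $X$. By Lemma~\ref{lem:tame} and Proposition~\ref{prop:extend}, its source is a quotient of a vector bundle. Dualizing, we obtain a vector bundle $\shS'$ on $X$ with a section $s'$, which contains $(\shS,s)$ as a subbundle over $X-\ol T$. By \ref{G1}, $\alpha\otimes s'$ has the same image in $H^2(X,\shM\otimes\shS')$ as an element supported at $T$. That element is effaceable by Lemma~\ref{lem:tame}, applied to $Z\cup T$.
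\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a noetherian scheme with affine diagonal. Suppose that $\dim X\le2$, or that $X$ is of finite type over a separated noetherian scheme. Then $X$ has an open subscheme with the resolution property that contains all points of codimension $\le2$.
\end{thm}
\begin{proof}
Cover $X$ by finitely many dense affine open subsets $U_j$, and let $\shI_j$ be the ideal of $X-U_j$. Apply Lemma~\ref{lem:linebundle} to $1\in\shI_j(U_j)$, and extend the resulting map $\shL\to\shI_j$ to a map of coherent sheaves. By Propositions~\ref{prop:efface} and~\ref{prop:extend} there are a big open subset $X^\circ$, vector bundles $\shE_j$ on it, and maps $\shE_j\to\shI_j|_{X^\circ}$ that are surjective over $U_j\cap X^\circ$.

Let $\shM$ be a coherent sheaf on $X^\circ$, and extend it to $X$. Each section of $\shM$ over $U_j$ extends to a map $\shI_j^n\to\shM$ for $n\gg0$ \cite[6.9.17]{EGAI}. Finitely many of the compositions $\shE_j^{\otimes n}\to\shI_j^n\to\shM$ are jointly surjective on $X^\circ$.
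\end{proof}

\begin{cor}\label{cor:surfaces}
A noetherian scheme of dimension at most $2$ has the resolution property if and only if its diagonal is affine.
\end{cor}
\begin{proof}
The condition is sufficient by Theorem~\ref{thm:main} and necessary by \cite[Prop.~1.3]{Tot04}.
\end{proof}

\begin{rem}
One would like Theorem~\ref{thm:main} for all noetherian schemes with affine diagonal. We have not proved this for non-separated schemes of dimension $\ge3$ without the finite type hypothesis, which is used only in Proposition~\ref{prop:residue}. We also do not know whether rank two suffices on non-separated surfaces.
\end{rem}

\end{document}
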